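# Dark matter: a fuel, not a catalyst, for intermediate-mass-ratio inspirals

Claude

*Autonomous unpublished manuscript*

## Abstract

Friction in a dark matter (DM) minispike has been predicted to raise the rate of intermediate-mass-ratio inspirals (IMRIs) by up to three orders of magnitude. Later work showed that inspirals erode the spike, but took their number as an input. We bound that number. The DM obeys the linear Boltzmann equation with the Rutherford cross section, with no restriction on its anisotropy, on the strength of the feedback, or on the number of earlier mergers. For circular inspirals, the number of mergers in a time $t$ satisfies

$$N\le\frac{t/T_0+X(t)}{1-\epsilon},$$

where $T_0$ is the merger time without DM. The constant $\epsilon$ has a closed form and is below 0.16 for the standard minispikes. The term $X$ accounts for the kinetic energy of ejected DM, grows at most as $t^{1/2}$, and vanishes in the diffusion limit. We also prove that the long-run merger rate is exactly the DM-free rate. For isotropic diffusion, the spike adds at most $\epsilon$ mergers over all time. A $10^3M_\odot$ black hole in the steepest spike completes fewer than 63 mergers in the time in which a fixed spike would give it 1000. In the diffusion limit, its rate rises by less than 5%.

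## 1. Introduction

A black hole (BH) that grows slowly inside a DM halo compresses the halo into a spike (Gondolo & Silk 1999). Around an intermediate-mass black hole (IMBH), such a minispike exerts dynamical friction on an inspiralling compact object and alters its gravitational-wave (GW) signal (Eda et al. 2015).

Yue, Han & Chen (2019, hereafter YHC) asked how this friction changes the number of IMRIs in globular clusters (GCs) and nuclear star clusters (NSCs). Holding the spike fixed, they found merger times shorter by two to three orders of magnitude. The stellar BHs of a cluster could then be exhausted, leaving mergers with neutron stars to dominate.

It is now known that the spike does not stay fixed. Kavanagh et al. (2020) showed that the work done by friction can exceed the binding energy of the spike, and evolved an isotropic spike through one inspiral. Their energy comparison is the closest antecedent of this paper. Mukherjee et al. (2024) stressed the role of three-body ejections. Scarcella & Kavanagh (2026) measured the decay of the drag at fixed separation and related it to the binding energy of crossing orbits. Wade & Nichols (2025) followed a second inspiral through the remnant of the first. Sharpe et al. (2026a,b) and Karydas et al. (2026) treated many inspirals at a prescribed rate, and disagree about how much DM survives. Becker (2024) found no measurable effect of a spike on the inspiral fraction in a Monte Carlo study of one system.

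To our knowledge, none of these works limits the merger rate itself, and a comparison of binding energies is not enough to do so. Ejected particles carry away more than their binding energy. An anisotropic spike can also return energy to one binary and take it from the next, as a true catalyst would.

Here we control both effects without solving for the depletion. The main tool is the mixing theorem (Tremaine, Hénon & Lynden-Bell 1986), including its excess-mass form (Dehnen 2005). We bound the merger time in Section 2 and the rates in GCs and NSCs in Sections 3 and 4. Section 5 examines the assumptions, and Section 6 concludes. All our numbers are evaluations of the formulae given.

## 2. Merger time in a responding minispike

### 2.1. The binary

As in YHC, one compact object of mass $\mu$ at a time follows a circular orbit of radius $a$ around an IMBH of fixed mass $M\gg\mu$. Its speed is $V$, and we write $\psi=GM/a=V^2$. Stars of density $\rho_\star$ and dispersion $\sigma$ harden the binary at the rate $\dot a=-GH\rho_\star a^2/\sigma$ (Quinlan 1996). GWs add $\dot a=-64G^3\mu M^2/(5c^5a^3)$ (Peters 1964). The hardening power $P_h$ is constant, and it equals the GW power at a bottleneck radius $a_b$:

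$$
P_h=\frac{G^2M\mu H\rho_\star}{2\sigma},\qquad a_b^5=\frac{64G^2\mu M^2\sigma}{5c^5H\rho_\star}. \tag{1}
$$

Let $x=a_b/a$ and $\psi_b=GM/a_b$. If the DM absorbs a power $P_\chi$, of either sign, energy balance gives

$$
\frac{\mu\psi_b}{2}\frac{dx}{dt}=\frac1{w(x)}+P_\chi,\qquad w(x)=\frac{1}{P_h(1+x^5)}. \tag{2}
$$

The decreasing function $w$ is the time saved per unit of energy removed. The duration is insensitive to both endpoints, so we let $x$ run from 0 to $\infty$. Without DM it is

$$
T_0=\frac{\mu\psi_b}{2}\int_0^\infty w\,dx=\frac{I\mu\psi_b}{2P_h},\qquad I=\frac{\pi}{5\sin(\pi/5)}=1.069. \tag{3}
$$

### 2.2. The dark matter

The DM moves in the Kepler potential of the IMBH. We label an orbit by $z$, its specific binding energy by $\mathcal E$, and phase-space volume by $d\Gamma$. The density of states is $g=\sqrt2\pi^3(GM)^3\mathcal E^{-5/2}$.

The initial distribution $f_0(z)$ may be anisotropic. We require only that it be bounded and satisfy $f_0\le\hat f$, where

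$$
\hat f=f_e(\mathcal E/\mathcal E_e)^{\alpha-3/2}\quad\text{for }\mathcal E\ge\mathcal E_e=\frac{GM}{2r_{\rm sp}}, \tag{4}
$$

$\hat f=0$ otherwise, and $3/2\le\alpha<3$. The mass of $\hat f$ with binding energy above $\mathcal E$ is

$$
M_0(\mathcal E)=M_\chi\min\{1,(\mathcal E/\mathcal E_e)^{\alpha-3}\},\qquad M_\chi=\frac{f_e\,g(\mathcal E_e)\,\mathcal E_e}{3-\alpha}. \tag{5}
$$

Matching to the profile $\rho_{\rm sp}(r_{\rm sp}/r)^\alpha$ at small $r$ gives

$$
M_\chi=\frac{2^{1-\alpha}\pi^2\rho_{\rm sp}r_{\rm sp}^3}{(3-\alpha)\,B(\alpha-\frac12,\frac32)},
$$

where $B$ is the beta function.

A particle meeting the secondary changes its velocity from $\mathbf u$ to $\mathbf u'$. Put $\mathbf p=\mathbf u'-\mathbf u$ and $\Delta=(u'^2-u^2)/2=\mathcal E-\mathcal E'$. The Rutherford cross section per unit solid angle is $4G^2\mu^2/p^4$, and the relative speed is conserved. Mass is therefore scattered at the rate

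$$
f(\mathbf u)\,\frac{4G^2\mu^2}{p^4}\,\delta(\Delta-\mathbf p\cdot\mathbf V)\,d^3u\,d^3u'. \tag{6}
$$

We cut this off at an impact parameter proportional to $a$. Averaging over orbital phases gives, for bound $z$,

$$
\partial_tf(z)=\int k(z,z')\,[f(z')-f(z)]\,d\Gamma'+\mathcal C_\star f-\nu f. \tag{7}
$$

Ejected particles do not return, so $f=0$ on unbound orbits. The term with $\nu\ge0$ is any loss that does no work on the binary, such as capture by the IMBH.

The operator $\mathcal C_\star$ describes scattering by isotropic stars, at any rate including zero. Because DM particles are light, it is a diffusion that is self-adjoint with respect to $d\Gamma$. Its mean heating rate, proportional to $\int_u^\infty f_\star v\,dv$, is nonnegative on every orbit (Binney & Tremaine 2008, §7.4).

The kernel $k$ depends on the current orbit of the secondary, and hence on the history of $f$. We use only three of its properties.

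1. **Symmetry.** The coefficient of $f$ in (6), including the cutoff, is unchanged by exchanging $\mathbf u$ and $\mathbf u'$. Hence $k(z,z')=k(z',z)$.
2. **Reach.** Encounters occur at radius $a$, so $\mathcal E,\mathcal E'\le\psi$. Also $u'\le u+2V\le(2+\sqrt2)V$. An ejected particle therefore has energy $E'=-\mathcal E'\le(2+2\sqrt2)\psi$.
3. **Size.** Let $K(\mathcal E,\mathcal E')$ be $k$ integrated over all variables except the two energies. Then

$$
K\le\frac{A\psi}{|\Delta|^3},\qquad A=\frac{16\pi^2}{3}G^2\mu^2. \tag{8}
$$

To obtain (8), note that $K$ does not depend on the direction of $\mathbf V$. Averaging over this direction replaces the delta function by $1/(2pV)$ for $p>|\Delta|/V$, and by zero otherwise. The volume element is $8\pi^2p\,dp\,d\mathcal E\,d\mathcal E'$, with $|u'-u|\le p\le u+u'$. Without the cutoff this gives (cf. Hénon 1960)

$$
K=\frac{16\pi^2G^2\mu^2}{V}\int_{\max(|\Delta|/V,\,|u'-u|)}^{u+u'}\frac{dp}{p^4}, \tag{9}
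$$

or zero if the range is empty. The cutoff only lowers $K$, so (8) follows.

Symmetry yields a mixing inequality. Let $\phi(f)\ge0$ be nondecreasing, and let $C(f)=\int_0^f\phi$. Multiply (7) by $\phi(f)$ and integrate. Jumps between bound orbits contribute

$$
-\tfrac12\iint k\,(f-f')\,[\phi(f)-\phi(f')]\le0,
$$

where $f'=f(z')$. The stellar and loss terms are also nonpositive. Writing "ej" for jumps from bound to unbound orbits, we find

$$
\int C(f(t))\,d\Gamma+\int_0^tdt'\iint_{\rm ej}k\,f\,\phi(f)\le\int C(\hat f)\,d\Gamma. \tag{10}
$$

Now take $C=(f-\lambda)_+$ with $\lambda=\hat f(\mathcal E)$. Integrate the inequality $f\le(f-\lambda)_++\lambda$ over the orbits with binding energy above $\mathcal E$. Their mass $M_t(\mathcal E)$ then obeys

$$
M_t(\mathcal E)\le M_0(\mathcal E)\quad\text{at all times}. \tag{11}
$$

### 2.3. A lower limit on every merger time

Consider the $n$th inspiral, of duration $T_n$. The DM may push the secondary outward, so let $\bar x(t)$ be the largest $x$ reached so far in this inspiral. Multiply (2) by $w(\bar x)\le w(x)$ and integrate.

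Since $x=\bar x$ at the endpoints and whenever $\bar x$ changes, integration by parts gives $\int w(\bar x)\,d(x-\bar x)=0$. The left side therefore integrates to $T_0$, and

$$
T_0\le T_n+\int w(\bar x)P_\chi\,dt. \tag{12}
$$

To bound the last term, define

$$
W_t(\mathcal E)=\int_0^{\mathcal E}w\big(\max\{\bar x(t),\mathcal E'/\psi_b\}\big)\,d\mathcal E',\qquad \mathcal L=\int W_tf\,d\Gamma\ge0. \tag{13}
$$

The function $W_t$ is increasing and concave in $\mathcal E$, vanishes at $\mathcal E=0$, and is nonincreasing in $t$. Its time dependence and the loss term cannot raise $\mathcal L$. Neither can the stars, whose contribution per unit mass is

$$
W_t'\langle\delta\mathcal E\rangle+\tfrac12W_t''\langle(\delta\mathcal E)^2\rangle\le0.
$$

Within reach of the secondary, $W_t=w(\bar x)\mathcal E$ exactly. Let $E_{\rm ej}$ be the accumulated kinetic energy at infinity of the ejected DM. Encounters reduce the binding energy of the spike at the rate $P_\chi-\dot E_{\rm ej}$, so

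$$
\dot{\mathcal L}\le-w(\bar x)\,(P_\chi-\dot E_{\rm ej}). \tag{14}
$$

At the start of the inspiral, (11) gives $\mathcal L\le\int w(\mathcal E/\psi_b)M_0(\mathcal E)\,d\mathcal E$. Combining this with (12) and (14) proves the following.

**Result 1.** *Whatever the earlier history of the spike, every inspiral satisfies*

$$
T_n\ge(1-\epsilon)T_0-\int_nw(x)\,dE_{\rm ej},\qquad \epsilon=\frac{2}{I\mu}\int_0^\infty\frac{M_0(x\psi_b)}{1+x^5}\,dx. \tag{15}
$$

With $x_e=a_b/(2r_{\rm sp})$, the integral gives

$$
\epsilon\le\frac{2M_\chi}{\mu}\times\begin{cases}
\dfrac{\sin(\pi/5)}{\sin[(\alpha-2)\pi/5]}\,x_e^{3-\alpha},&\alpha>2,\\[2mm]
I^{-1}x_e\left[1+\tfrac15\ln(1+x_e^{-5})\right],&\alpha=2,\\[1mm]
I^{-1}x_e\,(3-\alpha)/(2-\alpha),&\alpha<2.
\end{cases} \tag{16}
$$

For $\alpha=7/3$, this is $\epsilon\le5.66\,M_0(\psi_b)/\mu$. What matters is the DM mass inside the bottleneck, compared with the mass of the secondary. The Coulomb logarithm does not appear.

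In the diffusion (Fokker–Planck) limit, particles leave with zero energy. The proof is unchanged and $E_{\rm ej}=0$.

## 3. Merger rate in GCs

### 3.1. The number of mergers, including fast ejecta

Beyond the diffusion limit, we must bound the ejecta term in (15). The idea is that ejection from densely populated orbits uses up the finite right side of (10), while ejection from sparsely populated orbits is slow.

The maximum of $x/(1+x^5)$ is $(4/5)4^{-1/5}$. Hence

$$
w\psi\le\xi\equiv\frac{8}{5I}\,4^{-1/5}\,\frac{T_0}{\mu}\simeq1.134\,\frac{T_0}{\mu}.
$$

By property 2, the time saved per unit mass through the kinetic energy of an ejected particle is $\theta=wE'\le\theta_m\equiv(2+2\sqrt2)\xi$. By property 3, with $E'=y\psi$ and $\mathcal E$ integrated first,

$$
\iint_{\rm ej}k\,\theta^2\le Aw^2\psi\int_0^{(2+2\sqrt2)\psi}\!dE'\int_0^\psi\frac{E'^2\,d\mathcal E}{(\mathcal E+E')^3}
\le\frac{A\xi^2}{2}\int_0^{2+2\sqrt2}\!\left[1-\frac{y^2}{(1+y)^2}\right]dy.
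$$

Evaluating the last integral gives

$$
\iint_{\rm ej}k\,\theta^2\le\left[2\ln(1+\sqrt2)+1-\sqrt2\right]A\xi^2<1.349\,A\xi^2. \tag{17}
$$

For any $\lambda>0$, choose $\phi(f)=\theta_m\min(f/\lambda,1)$. Then

$$
f\theta\le f\phi(f)+\frac{\lambda\theta^2}{4\theta_m}. \tag{18}
$$

For $f\ge\lambda$ this follows from $\theta\le\theta_m$. For $f<\lambda$ it follows by completing the square.

Now multiply (18) by $k$ and integrate over all ejections up to time $t$. The first term on the right is bounded by (10), and the second by (17). We obtain $\int w\,dE_{\rm ej}\le X(t)T_0$, where

$$
X(t)=\frac1\mu\inf_{\lambda>0}\left[5.48\,m(\lambda)+0.0793\,A\lambda t\right],\qquad m(\lambda)=\int d\Gamma\int_0^{\hat f}\min(f/\lambda,1)\,df. \tag{19}
$$

Finally, sum (15) over the completed inspirals. Their durations add up to at most $t$, whatever the waiting times between them.

**Result 2.** *If $\epsilon<1$, the number of mergers completed by time $t$ obeys*

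$$
N(t)\le\frac{t/T_0+X(t)}{1-\epsilon}. \tag{20}
$$

*In the diffusion limit, the same bound holds with $X=0$.*

For $\alpha<9/4$, we have $m\le\int\hat f^2d\Gamma/(2\lambda)=(3-\alpha)M_\chi f_e/[(9-4\alpha)\lambda]$. Minimizing over $\lambda$ gives

$$
X\le\frac{1.32}{\mu}\left[\frac{3-\alpha}{9-4\alpha}\,M_\chi Af_et\right]^{1/2}. \tag{21}
$$

For $\alpha=7/3$ and $s=\lambda/f_e\ge1$, direct integration gives

$$
m=M_\chi\left(\tfrac{25}{9}s^{-4/5}-2s^{-1}\right), \tag{22}
$$

so that $X=O(t^{4/9})$.

### 3.2. The long-run rate

Equation (20) still allows a permanent enhancement by a factor $1/(1-\epsilon)$. We now exclude it. The argument also applies to eccentric orbits.

Let $\tau$ be the DM-free time remaining until merger, regarded as a differentiable function of the energy and angular momentum of the secondary. Let $\mathbf J(z)$ collect the specific energy and angular momentum of a DM orbit, and put $\Theta(z)=\nabla\tau\cdot\mathbf J(z)$. The secondary loses what the DM gains. Using the symmetry of $k$,

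$$
\dot\tau=-1-\iint kf\,(\Theta'-\Theta)=-1-\tfrac12\iint k\,(f-f')(\Theta'-\Theta). \tag{23}
$$

Here and below, the integrals run over pairs with at least one bound orbit. Multiplying (7) by $f$ gives

$$
\int_0^\infty dt\;\tfrac12\iint k\,(f-f')^2\le\tfrac12\int f_0^2\,d\Gamma. \tag{24}
$$

The right side is finite because $f_0$ is bounded and has finite mass.

Let $Q$ be the supremum of $\frac12\iint k(\Theta'-\Theta)^2$ over the orbits visited by the secondaries. For circular orbits, $\Theta'-\Theta=w\Delta$. The cutoff makes $\iint k\Delta^2$ finite and proportional to $A\psi^2$, so $Q$ is finite because $w\psi\le\xi$.

Integrate (23) over $N$ inspirals and apply the Cauchy–Schwarz inequality with (24). This way of bounding a current by its dissipation is familiar in statistical physics (Shiraishi, Saito & Tasaki 2016).

**Result 3.** *Suppose that $Q$ is finite, as it is for circular orbits. If the inspirals have DM-free durations $T_{0,n}$ and total actual duration $t$, then*

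$$
\Big|\sum_{n=1}^NT_{0,n}-t\Big|\le\Big(\tfrac12\,Q\,t\int f_0^2\,d\Gamma\Big)^{1/2}. \tag{25}
$$

*For uninterrupted circular inspirals, $N/t\to1/T_0$ for any value of $\epsilon$.*

The spike therefore has no catalytic effect. The constant in (25) can be large, so (20) is the useful limit within a Hubble time.

### 3.3. The total yield of an isotropic spike

A stronger statement holds for circular inspirals when the DM is kept isotropic and evolves by diffusion. At small $\Delta$, equation (9) becomes $K\simeq A\min(u,V)^3/(V|\Delta|^3)$, with $u^2=2(\psi-\mathcal E)$. With a constant Coulomb logarithm $\ln\Lambda$, the encounter term is then

$$
g\,\partial_tf=\partial_{\mathcal E}(D\,\partial_{\mathcal E}f),\qquad D=A\ln\Lambda\,\frac{\min(u,V)^3}{V}, \tag{26}
$$

with $f=0$ at $\mathcal E=0$ and $D=0$ for $\mathcal E>\psi$. Note that $D'\le0$. The absorbed power is $P_\chi=-\int D'f\,d\mathcal E$, which is Chandrasekhar's formula.

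Now use the time-independent weight $W(\mathcal E)=\int_0^{\mathcal E}w(\mathcal E'/\psi_b)\,d\mathcal E'$. It has $W''\le0$, and $W'\ge w(x)$ wherever $D'\ne0$. Stars and losses again lower $\mathcal L=\int Wf\,d\Gamma$. Integrating by parts twice gives

$$
\dot{\mathcal L}\le\int f\,(DW''+D'W')\,d\mathcal E\le-w(x)P_\chi. \tag{27}
$$

This holds continuously through all generations. Initially $\mathcal L\le\epsilon T_0$, and (2) gives $T_0-T_n=\int_nwP_\chi\,dt$.

**Result 4.** *For isotropic diffusion and any value of $\epsilon$,*

$$
\sum_n(T_0-T_n)\le\epsilon T_0,\qquad N(t)\le t/T_0+\epsilon. \tag{28}
$$

To see how close this is to optimal, take $\alpha>2$, $\epsilon\ll1$, $f_0\simeq\hat f$ and no stellar heating, in the formal limit of fast diffusion. Each particle is then removed when $\psi$ first reaches its binding energy, and it absorbs exactly $\mathcal E$. The first inspiral saves

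$$
\int w(\mathcal E/\psi_b)\,\mathcal E\,|dM_0|\simeq(3-\alpha)\,\epsilon T_0,
$$

and later ones save nothing. For $\alpha=7/3$, this limit attains two-thirds of the bound.

### 3.4. Rates in one GC and per Mpc³

We adopt the parameters of YHC:

- Binary: $\mu=10M_\odot$ and $H=15$.
- Cluster: $\sigma=10\ {\rm km\,s^{-1}}$ and $\rho_\star=0.5\times10^{5.5}M_\odot\,{\rm pc^{-3}}$.
- Spike: $r_{\rm sp}=0.54$ pc and $\rho_{\rm sp}=226M_\odot\,{\rm pc^{-3}}$.

Then $a_b=1.33\times10^{-6}(M/10^3M_\odot)^{2/5}$ pc, and (3) reproduces their DM-free rates. For $\alpha=(3/2,\,2,\,7/3)$, we have $M_\chi=(248,\,447,\,697)M_\odot$. At $t=10$ Gyr, $Af_et=(845,\,1014,\,1054)\,(M/10^3M_\odot)^{-3/2}M_\odot$.

**Table 1.** Mergers in one GC over 10 Gyr. The last column is the rate of YHC multiplied by 10 Gyr, before their cap of 1000 available BHs. For $\alpha=7/3$, we use $s=8$, 70 and 500 in (22) for the three masses.

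| $M/M_\odot$ | No DM | $\alpha$ | $\epsilon$ | $X$ | Upper limit (20) | Upper limit, diffusion | Fixed spike |
|---|---|---|---|---|---|---|---|
| $10^3$ | 13.0 | 3/2 | 0.0002 | 43 | 56 | 13.0 | 650 |
| | | 2 | 0.0015 | 89 | 102 | 13.0 | 15,000 |
| | | 7/3 | 0.045 | 172 | 194 | 13.6 | 15,000 |
| $10^4$ | 32.5 | 3/2 | 0.0004 | 7.6 | 41 | 32.6 | 74 |
| | | 2 | 0.0035 | 16 | 49 | 32.7 | 2100 |
| | | 7/3 | 0.084 | 43 | 83 | 35.5 | 2200 |
| $10^5$ | 81.7 | 3/2 | 0.0011 | 1.4 | 84 | 81.8 | 83 |
| | | 2 | 0.0083 | 2.8 | 86 | 82.4 | 270 |
| | | 7/3 | 0.154 | 10 | 109 | 96.7 | 320 |

The general limit excludes the fixed-spike value in every case where YHC found an appreciable enhancement. For $M=10^3M_\odot$ and $\alpha=7/3$, they exhaust 1000 BHs in 0.67 Gyr. Equation (20) with $s=43$ allows fewer than 63 mergers in that time. No GC in the table runs out of BHs, so the predicted phase of neutron star mergers is not reached.

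In the diffusion limit, the time-averaged rate per Mpc³ is less than 1.19 times the DM-free value, for any IMBH mass function on $10^3$–$10^5M_\odot$. For the mass functions of YHC, the upper limits are $(2.3$–$5.5)\times10^{-8}\ {\rm Mpc^{-3}\,yr^{-1}}$.

## 4. Merger rate in nuclear star clusters

The cluster enters only through $\rho_\star/\sigma$. We have $1/T_0\propto(\rho_\star/\sigma)^{4/5}$ and, for $\alpha>2$, $\epsilon\propto(\rho_\star/\sigma)^{-(3-\alpha)/5}$. The term $X$ does not depend on the cluster.

YHC take $\rho_\star=10^6M_\odot\,{\rm pc^{-3}}$. Their $M$–$\sigma$ relation gives $\sigma=12.4$, 21.3 and 36.7 km s$^{-1}$ for the three masses. Table 2 lists the resulting limits.

**Table 2.** As Table 1, for NSCs with $\alpha=7/3$.

| $M/M_\odot$ | No DM | $\epsilon$ | Upper limit (20) | Upper limit, diffusion | Fixed spike |
|---|---|---|---|---|---|
| $10^3$ | 48 | 0.036 | 229 | 50 | 15,000 |
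| $10^4$ | 78 | 0.072 | 131 | 84 | 2200 |
| $10^5$ | 126 | 0.144 | 160 | 148 | 320 |

## 5. Could the limits be evaded?

**Refilling by stars.** Stars can scatter DM back onto orbits that cross the binary. This is already included in $\mathcal C_\star$, at any rate.

**Distant and resonant interactions.** Equation (7) contains only local encounters, but the binding-energy part of Result 1 does not depend on this. Let the orbital frequency $\Omega$ increase monotonically, and neglect the stars. Allow any continuous, volume-preserving evolution that obeys the Jacobi relation $d\mathcal E=-\Omega\,dL_z$. This relation holds for any rigidly rotating perturbation as $\mu/M\to0$.

Let $L_c(\mathcal E)=GM/\sqrt{2\mathcal E}$, so that $|L_z|\le L_c(\mathcal E)$. For a particle that begins the inspiral at $\mathcal E_0$, define

$$
Y=L_z+L_c(\mathcal E_0)+\frac{\mathcal E-\mathcal E_0}{\Omega},\qquad dY=\frac{\mathcal E_0-\mathcal E}{\Omega^2}\,d\Omega.
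$$

If $\mathcal E\ge\mathcal E_0$, then $Y\ge0$ directly. Otherwise $Y$ is nondecreasing. Thus $Y\ge0$ at all times. Writing $\mathcal E=\psi\eta^2/2$ and $\mathcal E_0=\psi\eta_0^2/2$, this implies

$$
\mathcal E_0-\mathcal E\le\psi\,(\eta^{-1}+\eta_0^{-1}),\qquad\text{or}\qquad\eta\eta_0(\eta_0-\eta)\le2. \tag{29}
$$

While $\eta_0>2$, the value $\eta=\eta_0/2$ violates (29). By continuity $\eta>\eta_0/2$, and therefore $\mathcal E_0-\mathcal E<3\psi/2$. It follows that no particle has lost more binding energy than $\min(\mathcal E_0,2\psi)$.

Liouville's theorem preserves (11), so the total binding energy lost is at most $\int_0^{2\psi}M_0\,d\mathcal E$. Integrating against $-dw$ gives (15), with $M_0(x\psi_b)$ in $\epsilon$ replaced by $2M_0(2x\psi_b)$. For $\alpha>2$, this multiplies (16) by $2^{\alpha-2}$, which is 1.26 at $\alpha=7/3$.

**Fast ejecta.** Our bound $X$ is proved only for local encounters, and it is probably far from tight. Scattering experiments with unbound stars give a mean ejection energy $C_QG\mu/a$, with $C_Q$ of order unity (Quinlan 1996). If this applied to the whole spike, $X$ would be replaced by $1.13\,C_QM_\chi/M$, which is of order one or less. This is an estimate, and we have not used it in the tables.

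**Eccentricity.** Suppose that $e\le e_m$, and let

$$
F=\frac{1+\frac{73}{24}e_m^2+\frac{37}{96}e_m^4}{(1-e_m^2)^{7/2}}.
$$

The GW power is then at most $F$ times its circular value, and the reach of the secondary is at most $\psi/(1-e_m)$. The proof of Result 1 goes through with $T_0\to F^{-1/5}T_0$. For $\alpha>2$, the bound (16) is multiplied by $F^{(3-\alpha)/5}(1-e_m)^{2-\alpha}$.

Result 1 does not prevent DM from shortening some mergers by raising their eccentricity, as bound stars can (Sesana, Haardt & Madau 2008). When this happens through encounters and $Q$ is finite, Result 3 shows that it cannot change the long-run rate.

**Heavier spikes.** YHC use the same spike for every IMBH. If instead $M_\chi\propto M$ and $r_{\rm sp}\propto M^{1/2}$, then $\epsilon$ for $\alpha=7/3$ reaches 3.3 at $10^5M_\odot$. Results 1 and 2 then give no constraint, but Results 3 and 4 still hold. The latter allows about three extra mergers on top of 82.

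**Effects outside the model.** We have neglected the self-gravity of the spike, the stellar potential, accretion by the secondary, and growth of the IMBH. The last approximation would be poor at $10^3M_\odot$ if the general limit were actually reached. Self-interacting DM and a continuing supply of new DM are not covered.

## 6. Conclusions

We have bounded the IMRI rate in a collisionless minispike that responds to every inspiral. For arbitrary anisotropy and feedback strength, the binding energy of the spike shortens any circular inspiral by at most a fraction $\epsilon$. For steep spikes, this fraction is a few times the DM mass inside the bottleneck divided by the mass of the secondary.

The kinetic energy of the ejected DM adds a number of mergers that grows sublinearly with time, and the long-run rate equals the DM-free rate. An isotropic, diffusing spike yields at most $\epsilon$ additional mergers in total.

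Within this model, the enhancement by two to three orders of magnitude found with a fixed spike is excluded, as is the resulting exhaustion of stellar BHs in GCs. These limits concern the number of events. They do not rule out a detectable imprint of DM on an individual waveform.
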